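# Multiqubit Elegant Joint Measurements at the Third Clifford Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Elegant Joint Measurement (EJM) combines regular tetrahedral marginals with a measurement unitary in the third level of the Clifford hierarchy. Its known $n$-qubit generalizations lie at level $n+1$. Here we determine the lowest possible level for every $n$: it is 4 for three and four qubits, and 3 in all other cases. Every third-level solution has Bloch length $\sqrt3/2^{\lfloor n/2\rfloor}$. These measurements can be localized exactly with $n^2-1$ ebits, or with a shared state of $n+1$ qubits per party. Conversely, any $n$-qubit EJM requires at least $n-1$ ebits between each party and the rest. The optimal entanglement cost is therefore quadratic in $n$.

## I. Introduction

Few entangled measurements are both highly symmetric and cheap to implement at a distance. The Elegant Joint Measurement (EJM) [1] is one of them. It is the two-qubit basis

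$$
|\psi_i\rangle=\frac{\sqrt3+1}{2\sqrt2}\,|\vec m_i,-\vec m_i\rangle+\frac{\sqrt3-1}{2\sqrt2}\,|-\vec m_i,\vec m_i\rangle ,
$$

where the four Bloch vectors $\vec m_i$ span a regular tetrahedron. It generates nonclassical correlations in networks [2,3]. Its measurement unitary belongs to the third level of the Clifford hierarchy [4], and two parties can *localize* it, that is, implement it without communicating, with three ebits [5].

Pauwels and Gisin extended the EJM to $n$ qubits as an orbit of the GHZ stabilizer group [6], using the framework of Ref. [7]. They found solutions at level 4 for three qubits and at level 5 for four qubits, and conjectured solutions at level $n+1$ for all $n$. They later proved this with a closed-form family of level exactly $n+1$ and Bloch length $\sqrt3/2^{n-1}$ [8]. Symmetric multiqubit bases with a different local geometry appear in Ref. [9].

In these works the Clifford level is what certifies localizability, and it grows with every added qubit. This leaves open whether the low complexity of the original EJM survives in large systems.

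Here we show that it does. We find the lowest level for every $n$ (Theorem 1) and prove that the third level fixes the size of the tetrahedra (Theorem 2). We then determine the optimal entanglement cost up to two ebits per party for all $n\neq3,4$ (Theorem 3). All proofs are analytic.

| | Level | Bloch length |
|---|---|---|
| Ref. [8], all $n$ | $n+1$ | $\sqrt3/2^{n-1}$ |
| This work, $n=4$ | 4 (optimal) | $\sqrt3/4$ |
| This work, $n\ge5$ | 3 (optimal) | $\sqrt3/2^{\lfloor n/2\rfloor}$ |

## II. Tetrahedral bases and their Clifford level

A tetrahedral basis [6,7] is an orthonormal orbit of a fiducial state $|\psi\rangle$ under

$$
G^{(n)}_{\rm tetra}=\langle Z_1Z_2,\dots,Z_{n-1}Z_n,\;X^{\otimes n}\rangle .
$$

We call it an *$n$-qubit EJM* if the $3n$ expectation values $\langle X_j\rangle,\langle Y_j\rangle,\langle Z_j\rangle$ in $|\psi\rangle$ have the same nonzero modulus. The marginals then form a regular tetrahedron of the same size on every qubit.

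Such a state is genuinely multipartite entangled. If it factorized across a cut separating qubits $j$ and $k$, we would have $\langle Z_jZ_k\rangle=\langle Z_j\rangle\langle Z_k\rangle\ne0$, contradicting orthonormality.

Label the GHZ basis by $v=(x_1,\dots,x_{n-1},t)\in V=\mathbb F_2^n$:

$$
|\Phi_v\rangle=\tfrac1{\sqrt2}\big(|x,0\rangle+(-1)^t|\bar x,1\rangle\big),
$$

where the bar complements every bit. The group acts on this basis through the characters $(-1)^{\lambda\cdot v}$. The tetrahedral bases are therefore exactly

$$
|\psi_\lambda\rangle=2^{-n/2}\sum_{v\in V}(-1)^{\lambda\cdot v}\,i^{f(v)}|\Phi_v\rangle,\qquad \lambda\in\mathbb F_2^n, \tag{1}
$$

with $|\psi\rangle=|\psi_0\rangle$, $f:V\to\mathbb R/4\mathbb Z$ arbitrary, and $i^f=e^{i\pi f/2}$. Integer-valued $f$ corresponds to precision $m=2$ in Ref. [6]. The variables used there are $z_j=x_j\oplus x_{j+1}$ and $z_n=t$, with the convention $x_n=0$.

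The measurement unitary is $M=\sum_\lambda|\psi_\lambda\rangle\langle\lambda|=C\,D_f\,H^{\otimes n}$. Here $D_f|v\rangle=i^{f(v)}|v\rangle$, and $C|v\rangle=|\Phi_v\rangle$ is a Clifford gate. The *level* of the basis is the least $k\ge2$ with $M\in\mathcal C_k$, or equivalently $D_f\in\mathcal C_k$. Linear changes of variables do not affect it.

Write $\Delta_hf(v)=f(v+h)-f(v)$. Since $D_fX^hD_f^\dagger=X^hD_{\Delta_hf}$, induction shows that $D_f\in\mathcal C_k$ if and only if all $(k+1)$-fold differences of $f$ vanish. In particular, a monomial in $d$ distinct bits has level $d+1$ if its coefficient is odd, and lies in $\mathcal C_d$ if its coefficient is 2 [10].

**Theorem 1 (Lowest level).** *The lowest level of an $n$-qubit EJM is 4 for $n=3,4$, and 3 for $n=2$ and all $n\ge5$. It is always attained by an integer-valued $f$.*

The proof occupies Secs. III–V, the End Matter and the appendices.

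## III. Bloch vectors at the third level

Let $\tau\in V$ be the unit vector of $t$, let $e_j$ be that of $x_j$ for $j<n$, and put $e_n=e_1+\dots+e_{n-1}$. Every single-qubit Pauli operator acts as

$$
P|\Phi_v\rangle=c_P\,(-1)^{\chi_P(v)}|\Phi_{v+h_P}\rangle , \tag{2}
$$

with a constant phase $c_P$, a shift $h_P$ and a linear form $\chi_P$:

| $P$ | $h_P$ | $\chi_P$ |
|---|---|---|
| $Z_j$ | $\tau$ | $x_j$ |
| $X_j$ | $e_j$ | $\delta_{jn}t$ |
| $Y_j$ | $e_j+\tau$ | $x_j+\delta_{jn}t$ |

We call these $2n+1$ vectors the *local shifts*.

Suppose that $D_f\in\mathcal C_3$, so that third differences of $f$ do not depend on $v$. The identities

$$
\Delta_{h+h'}=\Delta_h+\Delta_{h'}+\Delta_h\Delta_{h'},\qquad \Delta_h^2=-2\Delta_h
$$

show that $\Delta_h\Delta_{h'}\Delta_{h''}f=2T(h,h',h'')$ for a symmetric trilinear form $T$ over $\mathbb F_2$, and that

$$
T(h,h,h')=T(h,h',h'). \tag{3}
$$

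These are standard properties of nonclassical polynomials [11].

Let $R_h$ be the radical of the bilinear form $B_h=T(h,\cdot,\cdot)$. For $r\in R_h$, the function $\Delta_r\Delta_hf$ is constant and additive in $r$. It therefore equals $2\eta_h(r)$ for a linear form $\eta_h$ on $R_h$.

**Observation 1 (Gauss sums).** *If $D_f\in\mathcal C_3$ and $P$ has shift $h$, then $|\langle P\rangle|^2=|R_h|/2^n$ if $\chi_P=\eta_h$ on $R_h$, and $\langle P\rangle=0$ otherwise.*

*Proof.* By Eqs. (1) and (2), $\langle P\rangle=c_P2^{-n}\sum_v(-1)^{\chi_P(v)}i^{-\Delta_hf(v)}$. Hence

$$
|\langle P\rangle|^2=4^{-n}\sum_r(-1)^{\chi_P(r)}\sum_v i^{\Delta_r\Delta_hf(v)} .
$$

We have $\Delta_r\Delta_hf(v)=\Delta_r\Delta_hf(0)+2T(h,r,v)$, so the inner sum vanishes unless $r\in R_h$. What remains is $2^{-n}\sum_{r\in R_h}(-1)^{\chi_P(r)+\eta_h(r)}$. ∎

The nonlinear conditions for regularity thus become conditions on ranks and signs.

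**Theorem 2 (Rigidity).** *For $n\geq2$, no EJM has level 2. In an EJM of level 3, $B_h$ has rank $2\lfloor n/2\rfloor$ and $T(h,h,h)=0$ for every local shift $h$, and the Bloch length is $\sqrt3/2^{\lfloor n/2\rfloor}$.*

*Proof.* Let $D_f\in\mathcal C_3$. All $\langle Z_j\rangle$ are nonzero, so the forms $x_1,\dots,x_{n-1}$ and $x_n=0$ agree on $R_\tau$. Thus $R_\tau\subseteq\{0,\tau\}$. This excludes level 2, where $T=0$ and $R_\tau=V$. By Observation 1, the forms $B_h$ of all local shifts have a common rank $\rho$, and $\rho\in\{n-1,n\}$.

It remains to show that $\rho$ is even. Decompose $V$ orthogonally for $B_h$ into its radical, alternating planes, and lines $\langle v\rangle$ with $B_h(v,v)=1$. By Eq. (3), $B_h(h,v)=B_h(v,v)$, so $h$ has a nonzero component along each such line. Therefore $T(h,h,h)=B_h(h,h)\equiv\rho\pmod 2$.

Equation (3) also makes $h\mapsto T(h,h,h)$ additive. Evaluating it at $\tau$, $e_1$ and $e_1+\tau$ gives $\rho\equiv\rho+\rho\equiv0$. Hence $\rho=2\lfloor n/2\rfloor$, and every Bloch component has modulus $2^{-\rho/2}$. ∎

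For $n=2$, the polynomial $f=tx_1$ gives the original EJM at level 3 [6].

## IV. Three and four qubits

For $n=3$ and $n=4$ the third level contains no EJM. We prove this in the End Matter, for arbitrary real phases. Three-qubit solutions at level 4 are given in Refs. [6,8].

For four qubits, Ref. [6] reports from a search that solutions begin at level 5. They in fact begin one level lower. Take

$$
f=(1-t)(1-\sigma_1+2\sigma_2)+2\,t\,x_1x_2x_3 ,
$$

where $\sigma_1=x_1+x_2+x_3$ and $\sigma_2=x_1x_2+x_1x_3+x_2x_3$. The last monomial has level 4, and all others have level at most 3. Unlike the polynomials listed in Ref. [6], this one has linear terms.

Modulo 4, the factor $1-\sigma_1+2\sigma_2$ is the indicator of even parity. With $\zeta=(1+i)/2$, the fiducial is therefore

$$
\begin{aligned}
\sqrt8\,|\psi\rangle={}&|1000\rangle+|0100\rangle+|0010\rangle+|0001\rangle\\
&+\zeta\,\big(|0000\rangle+|1100\rangle+|1010\rangle+|0110\rangle\big)\\
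&+i\zeta\,\big(|1111\rangle+|0011\rangle+|0101\rangle+|1001\rangle\big).
\end{aligned}
$$

The even-weight strings cancel in $\langle Z_j\rangle$, and the first line gives $\langle Z_j\rangle=1/4$. For the other components we use

$$
\langle X_j\rangle+i\langle Y_j\rangle=2\sum_{s:\,s_j=0}\psi(s)^*\,\psi(s^{(j)}), \tag{4}
$$

where $\psi(s)=\langle s|\psi\rangle$ and $s^{(j)}$ is the string $s$ with bit $j$ flipped. The result is $(\zeta^*+2\zeta+i\zeta)/4=(1+i)/4$ for $j\le3$, and $(\zeta^*+3i\zeta)/4=(-1+i)/4$ for $j=4$. This is an EJM of level 4 and Bloch length $\sqrt3/4$.

## V. Five qubits and beyond

To reach the third level we need a cubic phase whose derivative along every local shift has maximal rank. Cubic phases with flat correlations go back to Alltop [12]. We combine a two- or three-bit core with the Maiorana–McFarland perfect nonlinear map $(a,b)\mapsto ab$ [13].

Let $\mathbb F=\mathrm{GF}(2^\ell)$, with trace $\mathrm{Tr}:\mathbb F\to\mathbb F_2$, and let $K\subseteq\mathbb F$ be an $\mathbb F_2$-subspace. On $K\oplus\mathbb F^2$, define

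$$
f(k,u)=g(k)+2\,\mathrm{Tr}(kab),\qquad u=(a,b), \tag{5}
$$

where $g$ has level at most 3 on $K$. The second term is twice a Boolean cubic, so $D_f\in\mathcal C_3$. Let $T^g$ and $R^g_k$ denote the trilinear form and the radicals of $g$.

**Observation 2 (Radicals).** *For $k\neq0$,*

$$
R_{(k,u)}=\big\{\big(k',\,(k'/k)\,u\big):k'\in R^g_k\big\}.
$$

*Proof.* Put $[u,u']=ab'+a'b$. The trilinear form of $f$ is

$$
T^g(k,k',k'')+\mathrm{Tr}\big(k[u',u'']+k'[u,u'']+k''[u,u']\big).
$$

It vanishes for $k''=0$ and all $u''$ exactly when $ku'=k'u$. In that case $[u,u']=0$, and the remaining condition is $k'\in R^g_k$. ∎

**Even $n\geq6$.** Write $n=2\ell+2$ with $\ell\ge2$. Choose $\alpha\in\mathbb F\setminus\mathbb F_2$ and an $\mathbb F_2$-basis $\beta_1,\dots,\beta_\ell$ of $\mathbb F$. Set

$$
y=x_1\oplus\dots\oplus x_{n-1},\qquad a=\sum_{j=1}^{\ell}x_j\beta_j,\qquad b=\sum_{j=1}^{\ell}x_{\ell+j}\beta_j .
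$$

Then $(t,y,a,b)$ are linear coordinates on $V$. The phase function is

$$
\boxed{\,f=t\,y+2\,\mathrm{Tr}\big[(t+\alpha y)\,ab\big]\pmod 4\,} \tag{6}
$$

This is Eq. (5) with $k=t+\alpha y$, and its core $g=ty$ is the two-qubit EJM. In the basis $(1,\alpha)$ of $K$, the form $T^g(k,\cdot,\cdot)$ has matrix

$$
\begin{pmatrix}y&t+y\\t+y&t\end{pmatrix},
$$

whose determinant $ty+t+y$ equals 1 for all $k\neq0$.

The shifts $\tau$, $e_j$ and $e_j+\tau$ have $k=1$, $\alpha$ and $\alpha+1$, respectively. This includes $j=n$, because $n-1$ is odd. By Observation 2 all their radicals are trivial. By Observation 1 all $3n$ Bloch components have modulus $2^{-n/2}$, so Eq. (6) defines an EJM.

For example, for six qubits one obtains

$$
f=ty+2t\,(x_1x_4+x_2x_3+x_2x_4)+2y\,(x_1x_3+x_1x_4+x_2x_3).
$$

**Odd $n\ge5$.** Theorem 2 now forces one-dimensional radicals, so the sign conditions of Observation 1 must also be met. Appendix A gives cyclically symmetric solutions for $n=5$ and $n=7$. For $n\ge9$, Appendix B uses Eq. (5) with a three-bit core and shows that a diagonal Clifford gate corrects all signs at once. This completes the proof of Theorem 1.

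## VI. The cost of localization

In a localization protocol [5,14], each of $n$ parties holds one input qubit and a share of a finite-dimensional resource state. The parties measure locally, without communicating. A referee combines their results and must reproduce the statistics of the joint measurement exactly.

For a basis measurement, this is equivalent to identifying every $|\psi_\lambda\rangle$ without error. Indeed, a POVM $\{N_\lambda\}$ with $\langle\psi_\lambda|N_\lambda|\psi_\lambda\rangle=1$ for all $\lambda$ consists of the projectors onto the basis states.

**Theorem 3 (Entanglement cost).**

*(a) Every tetrahedral basis of level at most 3 can be localized with a pure resource state of $n+1$ qubits per party. It can also be localized with $n^2-1$ ebits shared between pairs of parties.*

*(b) Consider any localization of an $n$-qubit EJM, of any level. Every vector in the support of the resource has at least $n-1$ ebits of entanglement entropy between each party and the rest. If the resource consists of pairwise ebits, at least $n(n-1)/2$ are needed.*

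The protocol adapts gate teleportation [4] and teleportation without corrections [5,14]. General protocols for circuits with few non-Clifford layers are given in Ref. [15]. Our savings come from the fact that all corrections are diagonal and can be applied in parallel.

*Proof of (a).* Party $j$ holds one qubit $A_j$ and an $n$-qubit register $B_j$ of the state

$$
|\Omega\rangle=2^{-n/2}\sum_v i^{-f(v)}\,|\Phi_v\rangle_{A_1\cdots A_n}|v\rangle_{B_1}\cdots|v\rangle_{B_n}.
$$

Each party acts in three steps.

1. It measures its input qubit and $A_j$ in the Bell basis. The result is a Pauli operator $P_j$ on qubit $j$, with shift $h_j$ (zero for the identity).
2. It applies the Clifford gate $D^\dagger_{\Delta_{h_j}f}$ to $B_j$.
3. It measures all qubits of $B_j$ in the $X$ basis and obtains $b_j\in\mathbb F_2^n$.

Let the input be $|\psi_\lambda\rangle$. The string $P=\bigotimes_jP_j$ acts as in Eq. (2), with shift $h=\sum_jh_j$ and a linear form $\chi$ known to the referee. The $|\Phi_v\rangle$ are real, so step 1 leaves the registers in a state proportional to

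$$
\sum_v i^{-f(v)}\langle\Phi_v|P|\psi_\lambda\rangle\,|v\rangle^{\otimes n}\;\propto\;\sum_v(-1)^{(\lambda+\chi)\cdot v}\,i^{\Delta_hf(v)}|v\rangle^{\otimes n}.
$$

Step 2 replaces $\Delta_hf$ by $\Delta_hf-\sum_j\Delta_{h_j}f$. All second differences of this function vanish, because $T$ is linear in its first argument. It therefore equals a constant plus $2\mu\cdot v$, where $\mu$ is determined by $h_1,\dots,h_n$. Step 3 then gives $\sum_jb_j=\lambda+\chi+\mu$, from which the referee recovers $\lambda$.

To use ebits instead, party 1 prepares $|\Omega\rangle$ and teleports $A_jB_j$ to each other party, reporting the teleportation results only to the referee. This consumes $(n-1)(n+1)$ ebits.

Pauli errors on the $B_j$ pass through the Clifford gates of step 2 and change the $b_j$ in a way the referee can compute. Pauli errors on the $A_j$ multiply $P$ by a string whose shift $h'$ is known to party 1. That party also applies $D^\dagger_{\Delta_{h'}f}$ to $B_1$, and the argument above goes through with one more summand. ∎

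The lower bound uses the orthogonality-preservation argument of Ballester, Wehner and Winter for quantum memories [16]. What is specific to the EJM is that the argument leaves only one possibility: the other parties must transfer their entire input to party $j$.

*Proof of (b).* A protocol that never errs also works for every vector $|\omega\rangle$ in the support of the resource. Fix $j$, merge the other parties, and refine their measurement to rank one. Each of their outcomes $b$ defines a linear map $K_b$ from their $n-1$ input qubits to the resource share of party $j$. These maps satisfy

$$
\sum_bK_b^\dagger K_b=\mathbb 1,\qquad \sum_bK_bK_b^\dagger=2^{n-1}\omega_j ,
$$

where $\omega_j$ is the reduced state of that share.

Given $b$, party $j$ holds $(\mathbb 1_j\otimes K_b)|\psi_\lambda\rangle$. Its result must determine $\lambda$, so these vectors are mutually orthogonal. Hence

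$$
E:=\mathbb 1_j\otimes K_b^\dagger K_b=\sum_\lambda\epsilon_\lambda|\psi_\lambda\rangle\langle\psi_\lambda| .
$$

Since $E$ commutes with $Z_j$, we have $\epsilon_\lambda=\epsilon_{\lambda'}$ whenever $\langle\psi_\lambda|Z_j|\psi_{\lambda'}\rangle\neq0$. For $|\psi_{\lambda'}\rangle=Z_jZ_k|\psi_\lambda\rangle$, this matrix element is $\pm\langle Z_k\rangle\ne0$.

The operators $Z_jZ_k$ with $k\neq j$ generate a subgroup of index two in $G^{(n)}_{\rm tetra}$. So $\epsilon_\lambda$ takes one value $\epsilon$ on this subgroup and one value $\epsilon'$ on its coset. The subgroup commutes with $Z_j$ and the coset anticommutes with it. As $E$ acts trivially on qubit $j$,

$$
0=\operatorname{tr}(EZ_j)=2^{n-1}(\epsilon-\epsilon')\langle Z_j\rangle .
$$

Thus $\epsilon=\epsilon'$, and $K_b^\dagger K_b=p_b\mathbb 1$ with $\sum_bp_b=1$. It follows that $2^{n-1}\omega_j=\sum_bK_bK_b^\dagger\le\mathbb 1$, so $\omega_j$ has entropy at least $n-1$. For pairwise ebits, summing over $j$ counts each ebit twice. ∎

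## VII. Discussion

The third Clifford level contains genuinely multipartite EJMs for every number of qubits except three and four. The levels $n+1$ found in Refs. [6,8] are thus a property of particular solutions. They are minimal only for $n=2$ and $n=3$. The third-level tetrahedra are also larger than those of the family in Ref. [8], by a factor $2^{\lceil n/2\rceil-1}$.

For $n\ne3,4$, the cheapest $n$-qubit EJM costs between $n-1$ and $n+1$ ebits per party, and between $n(n-1)/2$ and $n^2-1$ pairwise ebits in total. The GHZ basis, which is an orbit of the same group, can be localized with $n-1$ ebits in total by teleporting all qubits to one party. Requiring nondegenerate tetrahedra therefore raises the cost from linear to quadratic.

The exact cost within these bounds remains open. For two qubits our upper bound is three ebits, which is optimal [5]. Our lower bound concerns exact localization, and the cost at a fixed nonzero error may be smaller. It would also be interesting to know how large the tetrahedra can be at each fixed level above the third.

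## End Matter

### No third-level EJM on three or four qubits

Assume that such an EJM exists. By Theorem 2, $T(h,h,h)=0$ for every local shift.

**Three qubits.** Here $B_\tau$ has rank 2 and $R_\tau=\{0,\tau\}$. Thus $T(\tau,\tau,\cdot)=0$ and $T(\tau,e_1,e_2)=1$. Put $e=e_1$ and $e'=e_1+\tau$. By Eq. (3), the linear forms $T(e,e,\cdot)$ and $T(e,\tau,\cdot)$ vanish on $\tau$ and $e$. The second is nonzero, so there are two cases.

*Case 1: $T(e,e,\cdot)=T(e,\tau,\cdot)$.* Then $e'\in R_e$ and $e\in R_{e'}$. By Observation 1, $\langle X_1\rangle\ne0$ requires $\Delta_{e'}\Delta_ef=0$, whereas $\langle Y_1\rangle\ne0$ requires $\Delta_e\Delta_{e'}f=2$. This is a contradiction.

*Case 2: $T(e,e,\cdot)=0$.* Then $h\in R_h$ for $h=\tau,e,e'$. Nonzero $\langle Z_1\rangle$, $\langle X_1\rangle$ and $\langle Y_1\rangle$ require

$$
\Delta_\tau^2f=0,\qquad\Delta_e^2f=0,\qquad\Delta_{e'}^2f=2 .
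$$

Since $\Delta_h^2=-2\Delta_h$, the first two conditions say that $\Delta_\tau f$ and $\Delta_ef$ take values in $\{0,2\}$. Then so does $\Delta_{e'}f(v)=\Delta_ef(v+\tau)+\Delta_\tau f(v)$. This contradicts the third condition.

**Four qubits.** Here $B_h$ is nondegenerate for every local shift. In particular $T(\tau,\tau,\cdot)\ne0$, so $T(\tau,\tau,e)=1$ for some $e\in\{e_1,e_2,e_3\}$. The form $B_\tau$ is then nondegenerate on $\langle\tau,e\rangle$. Let $v,w$ span the orthogonal complement of this plane, and put

$$
p=T(e,e,v),\quad q=T(e,e,w),\quad c=T(\tau,v,w),\quad d=T(e,v,w).
$$

For $h=a\tau+be$ with $a,b\in\mathbb F_2$, Eq. (3) gives, in the basis $(\tau,e,v,w)$,

$$
B_h=\begin{pmatrix}b&a+b&0&0\\a+b&a&bp&bq\\0&bp&bp&ac+bd\\0&bq&ac+bd&bq\end{pmatrix}.
$$

For $h\neq0$ the upper left $2\times2$ block has determinant 1. Its Schur complement has zero diagonal and off-diagonal entry $ac+b(d+pq)$. Hence

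$$
\det B_h=ac+b(d+pq).
$$

This is linear in $h$, so it cannot equal 1 at all three local shifts $\tau$, $e$ and $e+\tau$. ∎

## Appendix A: Five- and seven-qubit EJMs

Let $s\in\{0,1\}^n$ have Hamming weight $w$, and read its indices modulo $n$. Suppose that $p$ is a $\mathbb Z_4$-valued function of level at most 3 with $p(\bar s)=p(s)$. Suppose also that $\gamma$ is a Boolean quadratic with $\gamma(\bar s)=\gamma(s)\oplus1$. Then

$$
f(x,t)=p(x,0)+2t\,\gamma(x,0)
$$

has level at most 3, and Eq. (1) gives

$$
|\psi\rangle=2^{-(n-1)/2}\sum_{s:\,\gamma(s)=0}i^{p(s)}|s\rangle .
$$

Both examples use $\nu(s)=\sum_js_j(1-s_{j+1})$, the number of descents around the cycle. Descents and ascents are equally many, so $\nu(\bar s)=\nu(s)$. Both states are invariant under cyclic shifts, so it suffices to examine one qubit.

**Five qubits.** Take $p=\nu$ and $\gamma=1+w+\binom w2 \bmod 2$. Then

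$$
|\psi\rangle=\frac14\sum_{w\in\{1,2,5\}}i^{\nu(s)}|s\rangle .
$$

Summing $\binom5w(5-2w)/5$ over the three weights gives $\langle Z_j\rangle=(3+2-1)/16=1/4$.

In Eq. (4), only the four strings of weight 1 with $s_j=0$ contribute. Flipping bit $j$ leaves $\nu$ unchanged for two of them and raises it by one for the other two. Thus $\langle X_j\rangle+i\langle Y_j\rangle=2(2+2i)/16$, and every Bloch vector is $(1,1,1)/4$.

**Seven qubits.** Let $F(s)=\sum_js_js_{j+1}s_{j+3}$, whose monomials are the lines of the Fano plane. Take

$$
p=\nu+2F+2\tbinom w3,\qquad \gamma=\tbinom w2 \bmod 2 .
$$

Each point lies on three lines and each pair of points on one. So complementing $s$ changes $F$ by $1+w+\binom w2$ modulo 2. It changes $\binom w3$ by $35+15w+5\binom w2$, which is the same modulo 2. Hence $p(\bar s)=p(s)$.

The binomial $\binom w3$ is even on the support of the state, so

$$
|\psi\rangle=\frac18\sum_{w\in\{0,1,4,5\}}i^{\nu(s)}(-1)^{F(s)}|s\rangle .
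$$

Summing $\binom7w(7-2w)/7$ gives $\langle Z_j\rangle=(1+5-5-9)/64=-1/8$.

In Eq. (4) with $j=0$, the contributing strings have $s_0=0$ and weight 0 or 4. Each contributes $1/64$ times

$$
i^{\,1-s_1-s_6}\,(-1)^{s_1s_3+s_2s_6+s_4s_5}.
$$

The zero string gives $i$. A string of weight 4 is specified by the pair of positions in $\{1,\dots,6\}$ where it vanishes. Its sign factor is $+1$ if that pair is $\{1,3\}$, $\{2,6\}$ or $\{4,5\}$, and $-1$ otherwise. There are three groups:

- The pair $\{1,6\}$ gives $-i$.
- The eight pairs containing exactly one of 1 and 6 give $2-6=-4$.
- The six pairs containing neither give $-i(1-5)=4i$.

The total is $-4+4i$, so every Bloch vector is $(-1,1,-1)/8$.

## Appendix B: Odd $n\ge9$

Write $n=2\ell+3$ with $\ell\ge3$, and let $\theta$ be a primitive element of $\mathbb F=\mathrm{GF}(2^\ell)$. Put $\alpha=1/(1+\theta)$, so that $1+1/\alpha=\theta$. Choose $\beta$ outside the span of $1$ and $\alpha$. Let $K$ consist of the elements $k=k_0+k_1\alpha+k_2\beta$ with $k_i\in\mathbb F_2$.

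### The core

In Eq. (5), take $g=k_1k_2+2k_0k_1k_2$. In the basis $(1,\alpha,\beta)$,

$$
T^g(k,\cdot,\cdot)=\begin{pmatrix}0&k_2&k_1\\k_2&k_2&k_0+k_1+k_2\\k_1&k_0+k_1+k_2&k_1\end{pmatrix}.
$$

For $k=1$, this matrix has rank 2 and $R^g_1=\{0,1\}$. For $k\notin\{0,1\}$, it annihilates $k+1=(k_0+1,k_1,k_2)$, and at least one of its principal minors $k_1,k_2$ is nonzero. So $R_k^g=\{0,k+1\}$.

### The local shifts

The elements $1,\theta^2,\dots,\theta^{2\ell-2}$ are the squares of a basis of $\mathbb F$, and hence form a basis. In particular $\xi=\theta^2+\dots+\theta^{2\ell-2}$ is nonzero. Define

$$
u_j=(\theta^{2j-2},0),\quad u_{\ell+j}=(0,\theta^{2j-2})\quad(1\le j\le\ell),\qquad u_{2\ell+1}=(1,1).
$$

Identify $V$ with $K\oplus\mathbb F^2$ through

$$
\tau=(1,0),\qquad e_j=(\alpha,u_j)\quad(j\le2\ell+1),\qquad e_{n-1}=\big(\beta,(\xi,0)\big).
$$

These $n$ vectors span the space, because $e_1+e_{\ell+1}+e_{2\ell+1}=(\alpha,0)$ and $u_1,\dots,u_{2\ell}$ is a basis of $\mathbb F^2$. Summing the $e_j$ gives $e_n=\big(\alpha+\beta,(0,\xi)\big)$.

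Every local shift $h=(k,u)$ has $k\neq0$. By Observation 2, $R_h=\{0,r_h\}$, where

$$
r_\tau=\tau,\qquad r_{(k,u)}=\big(k+1,\,(1+1/k)\,u\big)\quad\text{for } k\ne1 .
$$

By Observation 1, the basis is therefore an EJM as soon as $\eta_{h_P}(r_{h_P})=\chi_P(r_{h_P})$ for every single-qubit Pauli operator $P$. The $n$ conditions for the $Z_j$ coincide, since $x_j(\tau)=0$. This leaves one condition for each local shift.

### Correcting the signs

For a symmetric bilinear form $Q$ on $V$, add to $f$ the level-2 function

$$
\sum_iQ_{ii}v_i+2\sum_{i<j}Q_{ij}v_iv_j .
$$

This keeps $f$ integer valued, leaves $T$ unchanged, and adds $Q(h,r_h)$ to $\eta_h(r_h)$. The sign conditions become $2n+1$ linear equations for $Q$ over $\mathbb F_2$. They are solvable if the functionals $Q\mapsto Q(h,r_h)$ are linearly independent, which we now prove.

Suppose that $\sum_hc_h\,Q(h,r_h)=0$ for all $Q$, with $c_h\in\mathbb F_2$. Taking coordinates, the same relation holds for symmetric $\mathbb F_2$-bilinear maps with values in $\mathbb F$ or $\mathbb F^2$. We write the two arguments of $Q$ as $(k,u)$ and $(k',u')$, with $u=(a,b)$ and $u'=(a',b')$.

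*Step 1.* Take $Q=k_2u'+k_2'u$. It vanishes on $(h,r_h)$ except for the four shifts of qubits $n-1$ and $n$, where it equals $u/k$. The four values are

$$
\Big(\tfrac{\xi}{\beta},0\Big),\quad\Big(\tfrac{\xi}{\beta+1},0\Big),\quad\Big(0,\tfrac{\xi}{\alpha+\beta}\Big),\quad\Big(0,\tfrac{\xi}{\alpha+\beta+1}\Big).
$$

Two distinct nonzero field elements are independent over $\mathbb F_2$, so these vectors are independent. Their four coefficients vanish.

For $j\le2\ell+1$, the unordered pair $\{h,r_h\}$ equals $\{(\alpha,w),(\alpha+1,\theta w)\}$. Here $w=u_j$ for $h=e_j$, and $w=\theta^{-1}u_j$ for $h=e_j+\tau$. The maps in the next two steps vanish on $(\tau,\tau)$.

*Step 2.* Take $Q=a^2b'+a'^2b$. On the pair labelled by $w=(a,b)$ it equals $(\theta+\theta^2)a^2b$. This is nonzero only for $w=(1,1)$ and $w=\theta^{-1}(1,1)$. The two values differ because $\theta^3\ne1$, so both coefficients vanish.

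*Step 3.* The remaining labels are $w=(\theta^i,0)$ and $w=(0,\theta^i)$ for $-1\le i\le2\ell-2$, each occurring once. Let $c_i$ be the coefficient of $(\theta^i,0)$. The maps $Q=aa'$ and $Q=a^2a'+aa'^2$ give

$$
\theta\Big(\sum_ic_i\theta^i\Big)^2=0,\qquad(\theta+\theta^2)\sum_ic_i\theta^{3i}=0 .
$$

So the binary polynomial $\sum_ic_iz^{i+1}$, of degree less than $2\ell$, vanishes at $\theta$ and $\theta^3$. These are the parity checks of the double-error-correcting BCH code [17].

For $\ell\ge3$, the minimal polynomials of $\theta$ and $\theta^3$ are distinct and both have degree $\ell$. Indeed, the exponents of their conjugates are the cyclic shifts of the $\ell$-bit strings $0\cdots01$ and $0\cdots011$. Hence all $c_i$ vanish. The same argument with $b$ in place of $a$ handles the labels $(0,\theta^i)$.

*Step 4.* Only $c_\tau$ is left, and $Q=k_0k_0'$ shows that it vanishes too.

The functionals are therefore independent, and a suitable $Q$ can be found by solving the linear system. The corrected $f$ defines an EJM of level 3 whose Bloch components all have modulus $2^{-(n-1)/2}$. ∎
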